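\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\I}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Heat kernel for operators with random variable order]{Large-time heat kernel asymptotics for non-local operators with random variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(x)$ and $\kappa(x,z)$ be stationary random fields with finite range of dependence, H\"older continuous in $x$, with $\kappa$ even in $z$. We determine the large-time behavior of the heat kernel of the non-symmetric operator
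$$\LL f(x)={\rm p.v.}\int_{\R^d}\big(f(x+z)-f(x)\big)\frac{\kappa(x,z)}{|z|^{d+\alpha(x)}}\,dz .$$
In every dimension, and with no restriction on the oscillation of $\alpha$, we prove that almost surely
$$p(t,x,y)=m(y)\,\bar p(t,y-x)\big(1+O(t^{-\delta})\big),$$
both on and off the diagonal. Here $m$ is a stationary invariant density and $\bar p$ is the heat kernel of a deterministic L\'evy process. The time scale of that process is regularly varying, and its index is the essential infimum of $\alpha$. Two-sided estimates and a quenched invariance principle follow. Periodic coefficients are a special case, for which we identify the scaling limit when the minimum of $\alpha$ is attained on a null set. We also construct a mixing medium in which the conclusion fails because of trapping in regions of high order.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{Setting}
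Let $d\ge1$ and $\delta_f(x;z)=f(x+z)+f(x-z)-2f(x)$. We study
\begin{equation}\label{L}
\LL f(x)=\frac12\int_{\R^d}\delta_f(x;z)J(x,z)\,dz,\qquad J(x,z)=\frac{\kappa(x,z)}{|z|^{d+\alpha(x)}},
\end{equation}
where $\kappa$ is measurable and, for some positive constants and all $x,y,z\in\R^d$,
\begin{equation}\label{A}
\begin{gathered}
\alpha_1\le\alpha(x)\le\alpha_2<2,\qquad \kappa_1\le\kappa(x,z)=\kappa(x,-z)\le\kappa_2,\\
|\alpha(x)-\alpha(y)|+|\kappa(x,z)-\kappa(y,z)|\le\kappa_3|x-y|^{\beta_0}.
\end{gathered}
\end{equation}
Under \eqref{A} the martingale problem for $(\LL,C_b^2(\R^d))$ has exactly one solution $\Pp_x$ for each starting point $x$; see \cite[Theorem 1.3]{Jin} and the discussion before it. We write $X$ for the resulting strong Markov process and $P_t$ for its semigroup. The transition density $p(t,x,y)$, $t\ge1$, is defined in Section \ref{s21}.

The coefficients are jointly measurable random fields on a probability space $(\Omega,\mathcal F,\bP)$, and \eqref{A} holds with non-random constants. Unless stated otherwise we assume the following.
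\begin{itemize}
\item[{\bf(H1)}] There is a measure preserving action $(\tau_k)_{k\in\Z^d}$ on $\Omega$ such that the coefficients at $x+k$ in the medium $\omega$ equal those at $x$ in the medium $\tau_k\omega$.
\item[{\bf(H2)}] For some $\ell_0<\infty$, the restrictions of $x\mapsto(\alpha(x),\kappa(x,\cdot))$ to any two sets at distance greater than $\ell_0$ are independent.
\end{itemize}
Deterministic $\Z^d$-periodic coefficients satisfy (H1) and (H2). Put $Q=[0,1)^d$ and
$$a=\inf\Big\{s:\bP\big(\inf_Q\alpha<s\big)>0\Big\}.$$
Then $\alpha\ge a$ almost surely, so we take $\alpha_1=a$. The value $a$ need not be attained.

\subsection{Background}
Stable-like processes of variable order go back to Bass \cite{Bass}. X.~Chen, Z.-Q.~Chen and J.~Wang \cite{CCW} constructed the heat kernel of \eqref{L} and estimated it for $t\le1$. When $\kappa$ depends on $z$, they require $\alpha_2/\alpha_1$ to be close to $1$. Knopova, Kulik and Schilling \cite{KKS} treat other classes of kernels by the parametrix method. These works describe short times, when the process behaves like a stable process of order $\alpha(x)$.

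At large times the process visits regions of many different orders, and much less is known. For periodic $\alpha$, Franke \cite{Fr} proved that $X_{r^at}/r$ converges to an $a$-stable process if the set $\{\alpha=a\}$ has positive measure, and to zero otherwise. The same alternative appears in the recent note \cite{San}. Related periodic problems are treated in \cite{CCKW1,HDS}.

For non-divergence operators in random media, the usual tool is the Aleksandrov--Bakelman--Pucci (ABP) estimate. For second order operators and balanced nearest neighbor walks it has led to rates of homogenization and to local limit theorems \cite{AS,DG,GT,AFL}. For non-local operators it holds for special kernels \cite{GS}, and its integral form fails in general \cite{JX}. The homogenization theorems in \cite{Sch,KKM} concern such special kernels, of constant order. The invariance principle in \cite{CCKW2}, also of constant order, assumes that the coefficients are independent in $z$ as well as in $x$, so that they average out at each site. A random order has no such self-averaging, because the single number $\alpha(x)$ controls all jumps from $x$.

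This leaves three questions.
\begin{itemize}
\item[(1)] How does $p(t,x,y)$ behave as $t\to\infty$? Does it satisfy matching two-sided estimates?
\item[(2)] What is the correct time scale when the smallest order is attained on a null set, or is not attained?
\item[(3)] Does the smallest order determine the large-time behavior in every ergodic medium?
\end{itemize}

\subsection{Main results}
The first theorem answers questions (1) and (2).

\begin{theorem}\label{t1}
Assume \eqref{A}, {\rm(H1)} and {\rm(H2)}. There are constants $\delta,C>0$, a stationary field $m>0$, and a random variable $\TT\ge2$ with $\bP(\TT>t)\le Ce^{-t^\delta}$, such that the following hold almost surely.
\begin{enumerate}
\item[(i)] {\bf(Invariant density)} The measure $m(x)\,dx$ is invariant for $P_t$. Moreover $\bE\int_Qm\,dx=1$, and $\TT^{-C}\le m\le\TT^C$ on $Q$.
\item[(ii)] {\bf(Effective kernel and time scale)} Define
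\begin{equation}\label{eff}
\bar J(z)=\bE\int_Qm(x)J(x,z)\,dx,\qquad \frac1{\phi(r)}=\bE\int_Qm(x)\,r^{-\alpha(x)}\,dx .
\end{equation}
Then $\phi$ is regularly varying at infinity with index $a$, and $\bar J(z)\asymp|z|^{-d}/\phi(|z|)$. Let $\bar p(t,\cdot)$ be the density of the symmetric pure jump L\'evy process with L\'evy density $\bar J$.
\item[(iii)] {\bf(Local limit theorem)} For all $t\ge\TT$ and $|x|,|y|\le\exp(t^\delta)$,
\begin{equation}\label{llt}
\Big|\frac{p(t,x,y)}{m(y)}-\bar p(t,y-x)\Big|\le t^{-\delta}\,\frac{t}{(t^{1/a}+|x-y|)^{d+a}} .
\end{equation}
\item[(iv)] {\bf(Exact asymptotics and two-sided estimates)} For every $N>0$ there is a constant $t_N$ such that, for all $t\ge\TT\vee t_N$ and $|x|,|y|\le t^N$,
$$\Big|\frac{p(t,x,y)}{m(y)\,\bar p(t,y-x)}-1\Big|\le t^{-\delta/2}$$
and
$$p(t,x,y)\asymp m(y)\Big(\frac1{\phi^{-1}(t)^d}\wedge\frac{t}{|x-y|^d\phi(|x-y|)}\Big).$$
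\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
Assume in addition that $\kappa(x,z)=\kappa(x)$, and put $1/\psi(r)=\bE\int_Qm\,\kappa\,r^{-\alpha}\,dx$. Almost surely, for every $x$, the law of $(X_{\psi(r)t}/r)_{t\ge0}$ under $\Pp_x$ converges in the Skorokhod topology, as $r\to\infty$, to that of the stable process with L\'evy density $|z|^{-d-a}$.
\end{theorem}

\begin{remark}
(1) As $r\to\infty$, $r^a/\psi(r)$ decreases to $\bE\int_Qm\kappa\I_{\{\alpha=a\}}\,dx$. So the time scale is of order $r^a$ exactly when $\{\alpha=a\}$ has positive mean density. In the periodic case $m\asymp1$, and hence $\psi(r)\asymp\phi(r)\asymp(\int_Qr^{-\alpha}dx)^{-1}$. For example, if $\alpha$ is periodic and $C^2$ with non-degenerate global minima, then
$$\psi(r)\asymp r^a(\log r)^{d/2},\qquad p(t,0,0)\asymp t^{-d/a}(\log t)^{d^2/(2a)}$$
for large $r$ and $t$. This supplies the non-trivial limit in the degenerate case of \cite{Fr}.

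(2) By (iv) and \eqref{phi} below, $\int_1^\infty p(t,x,y)\,dt=\infty$ if and only if $d=1$ and $a\ge1$.

(3) The exponent $\delta$ given by the proof is small. We do not determine its best value.
\end{remark}

The answer to question (3) is negative.

\begin{theorem}\label{t3}
Let $0<a<b<2$, $\e_0>0$ and $\kappa\equiv1$. There is a stationary, mixing, uniformly Lipschitz field $\alpha$ with values in $[a,b]$ and $\bP(\alpha(0)=a)\ge1-\e_0$ such that, almost surely, for every $\e>0$,
$$\lim_{t\to\infty}\Pp_0\Big(\sup_{s\le t}|X_s|>t^{1/b+\e}\Big)=0 .$$
\end{theorem}

\subsection{Idea of the proofs: contraction across scales}
At scale $r$ the jump rates $r^{-\alpha(x)}$ differ from point to point by powers of $r$. The rescaled operators are therefore not uniformly elliptic, and the time scale is not known in advance. We run the process until its first jump longer than $r$, after adding marks so that this time $\zeta_r$ arrives at rate exactly $\lambda r^{-\alpha(x)}$. This is a variant of Meyer's decomposition \cite{Mey}. For the functionals $G_rf(x)=\Ee_x\int_0^{\zeta_r}f(X_t)\,dt$, the passage from $r$ to $Kr$ is given by a positive kernel whose bounds do not depend on $r$.

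The main step is Lemma \ref{contr}. After normalization, this kernel reduces the fluctuations of $G_rf$ by a fixed factor, in a moment of very high order. The lemma allows the kernel to depend on the medium in any way, and it takes the place of the ABP estimate. The normalizing factor is random, but it tends to $K^a$, and an invariant cone argument absorbs it. This gives an ergodic theorem with an algebraic rate. The rate is fast enough to average $r^{-\alpha(x)}$, although the main contribution comes from a set of vanishing density. We then compare $P_t$ with the effective semigroup in weighted supremum norms and iterate over dyadic times.

The plan of improving an oscillation from scale to scale is in the spirit of \cite{AS}. Local limit theorems with the invariant density as a prefactor are known for other walks and diffusions \cite{BCR,DG,AFL}. In Proposition \ref{holder} we use the Ornstein coupling \cite{Lin} and a probabilistic form of the H\"older estimate of Silvestre \cite{Sil}.

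Section \ref{s2} contains estimates in a fixed medium, Section \ref{s3} the ergodic theorem, and Section \ref{s4} the comparison of semigroups. The main results are proved in Section \ref{s5}.

\medskip\noindent{\bf Notation.}
Constants $c,C$ are non-random, may depend on the law of the medium, and may change from line to line. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $J_*(z)=|z|^{-d-a}\vee|z|^{-d-\alpha_2}$, so that $J\le\kappa_2J_*$. An assertion depending on a large parameter $r$ holds \emph{with overwhelming probability} (w.o.p.) if it fails with $\bP$-probability at most $Ce^{-r^c}$. By (H1), a bound on a stationary field that holds w.o.p.\ on $Q$ also holds w.o.p.\ on $B(0,r^N)$, for any fixed $N$. We use this without comment.

\section{Estimates for $P_t$ in a fixed medium}\label{s2}
This section uses only \eqref{A}, with $\alpha_1=a$. We rely on three standard consequences of well-posedness. The first is the L\'evy system formula with kernel $J$. The second is that the law of $X$ up to the exit time from a ball is a measurable function of the coefficients in that ball; see \cite[Chapter 4, Theorems 4.6 and 6.1]{EK}. The third is the bound
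\begin{equation}\label{exit}
\Pp_x\Big(\sup_{s\le t}|X_s-x|\ge r\Big)\le Ct\,(r^{-a}\vee r^{-2}),
\end{equation}
obtained by applying Dynkin's formula to a bump function.

\subsection{Preliminary estimates}\label{s21}
Fix $q\ge0$. For $T\ge1$ and $R=T^{1/a}$ put
$$\rho_T^0(x)=R^{-d}\langle x/R\rangle^{-d-a},\qquad \rho_T(x)=\rho^0_T(x)\big(1+\log\langle x/R\rangle\big)^q .$$
Constants may depend on $q$, but exponents will not. One checks directly that
$$|\nabla^k\rho_T|\le CR^{-k}\rho_T,\qquad \rho_T(x+z)\le C\langle z/R\rangle^{d+a+1}\rho_T(x),\qquad \rho_T*\rho_T\le C\rho_T .$$

\begin{lemma}\label{weight}
Let $1\le\ell\le R=T^{1/a}$ and $0\le t\le4T$.
\begin{enumerate}
\item If $b\ge0$ and $|\nabla^kv|\le\ell^{-k}(\rho_T+b)$ for $k=0,1,2$, then
$$\int|\delta_v(x;z)|J_*(z)\,dz\le C\ell^{-a}(\rho_T(x)+b).$$
\item We have $P_t\rho_T\le C\rho_T$ and
\begin{equation}\label{move}
\Ee_x\Big[\Big(1\wedge\frac{|X_t-x|}{\ell}\Big)\big(\rho_T(x)+\rho_T(X_t)\big)\Big]\le C(t\ell^{-a})^{1/2}\rho_T(x).
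\end{equation}
The same bounds hold for every symmetric pure jump L\'evy process with L\'evy density at most $\kappa_2J_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $|z|\le\ell$ use Taylor's formula. For $\ell<|z|\le R$ use $\rho_T(x\pm z)\le C\rho_T(x)$. For $|z|>R$ use $J_*(z)\le CT^{-1}\rho_T(z)$ and $\rho_T*\rho_T\le C\rho_T$.

(2) Part (1) with $\ell=R$ gives $\LL\rho_T\le CT^{-1}\rho_T$, and hence $P_t\rho_T\le C\rho_T$. Next let
$$v(y)=\frac{|y-x|^2}{\ell^2+|y-x|^2}\big(\rho_T(x)+\rho_T(y)\big).$$
Then $v(x)=0$, and $\LL v\le C\ell^{-a}(\rho_T(x)+\rho_T)$ by (1). Thus $\Ee_xv(X_t)\le Ct\ell^{-a}\rho_T(x)$, and \eqref{move} follows from the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is deduced from \cite{CCW} by localization, which removes the restriction on $\alpha_2/\alpha_1$.

\begin{lemma}\label{unit}
We have $P_1(x,dy)\le C\langle x-y\rangle^{-d-a}dy$. For $1\le t\le2$ we have $P_t(x,dy)\ge c\langle x-y\rangle^{-d-2}dy$.
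\end{lemma}

\begin{proof}
Suppose first that the order takes values in an interval $[a',a'']$ with $a''/a'$ close enough to $1$. By \cite[Theorem 1.3 and Proposition 5.7]{CCW}, the process then has a density $\tilde p$ such that, for $s\le1$,
\begin{align*}
\tilde p(s,x,y)&\asymp s^{-d/\alpha(x)}&&\text{if }|x-y|\le s^{1/\alpha(x)},\\
\tilde p(s,x,y)&\le Cs^{2-a''/a'}\big(|x-y|^{-d-a''}\vee|x-y|^{-d-a'}\big)&&\text{otherwise}.
\end{align*}
The constants depend only on $d,a',a''$ and the constants in \eqref{A}. Taking $a''/a'$ closer to $1$ if necessary, we obtain
\begin{equation}\label{aux}
\tilde p(1,\cdot,\cdot)\le C,\qquad \sup_{|x-y|\ge r}\tilde p(s,x,y)\le C_r,\qquad \int\tilde p(s,x,y)\,dx\le Cs^{-1/2}.
\end{equation}

In general, fix $y_0$ and let $B_j=B(y_0,jr_0)$. If the constant $r_0$ is small, then $\alpha(B_4)$ lies in an interval $[a',a'']$ from a fixed finite family of such intervals. Let $\tilde P_s$ and $\tilde p$ correspond to the order $(\alpha\vee a')\wedge a''$. The two processes have the same law until they leave $B_4$.

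{\bf Upper bound.} Let $g\ge0$ be supported in $B_1$, with $\int g=1$. Let $\sigma_1<\sigma_1'<\sigma_2<\cdots$ be the successive times of entering $\overline{B_3}$ and leaving $B_4$. Then
$$P_1g(x)\le\sum_k\Ee_x\big[\tilde P_{1-\sigma_k}g(X_{\sigma_k});\,\sigma_k\le1\big].$$
By \eqref{aux}, the integrand is bounded if $\sigma_k=0$ or $X_{\sigma_k}\notin B_2$. In the remaining case $X$ jumps from $B_3^c$ into $B_2$ at time $\sigma_k$. Put $h(x)=\langle x-y_0\rangle^{-d-a}$. The L\'evy system formula and \eqref{aux} give
$$P_1g(x)\le C\sum_k\Pp_x(\sigma_k\le1)+C\int_0^1P_sh(x)\,(1-s)^{-1/2}\,ds .$$
By \eqref{exit}, the conditional mean of $e^{-(\sigma_k'-\sigma_k)}$ given the past at $\sigma_k$ is at most $1-c$. So the sum is at most $C\Pp_x(\sigma_1\le1)$. Since $\LL h\le Ch$, both terms are at most $Ch(x)$.

{\bf Lower bound.} By \eqref{aux} and the strong Markov property, the process killed outside $B_4$ has density at least $\tilde p(s,x,y)-C$ for $x,y\in B_1$. Hence there are constants $s_0\le1/2$ and $r_1>0$ such that $P_{s_0}(x,dy)\ge dy$ for $x,y\in B(y_0,r_1)$.

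Take a non-zero $\chi\in C_c^2(B(y_0,r_1))$ with $0\le\chi\le1$, of a fixed shape. For $\e>0$,
$$\LL\chi(x)\ge\int_{|z|>\e}\chi(x+z)J(x,z)\,dz-C_\e\chi(x)-C\e^{2-\alpha_2}\I_{\{\chi(x)>0\}} .$$
Choosing $\e$ small gives $\LL\chi+C\chi\ge c\langle\cdot-y_0\rangle^{-d-2}$. By Dynkin's formula and \eqref{exit}, $P_{t-s_0}\chi(x)\ge c\langle x-y_0\rangle^{-d-2}$ for $1\le t\le2$. Now use $P_t=P_{t-s_0}P_{s_0}$.
\end{proof}

We fix the following version of the density:
$$p(1,x,y)=\limsup_{n\to\infty}\frac{P_1(x,B(y,1/n))}{|B(y,1/n)|},\qquad p(t,\cdot,y)=P_{t-1}\,p(1,\cdot,y)\quad(t\ge1).$$
It satisfies the bounds of Lemma \ref{unit} at $t=1$ for all $x,y$. It agrees with the continuous heat kernel of \cite{CCW} whenever that kernel is available.

\subsection{Stopping at long jumps}
For $r\ge1$ let $w_r(x)=\lambda r^{-\alpha(x)}$ and $j_r(x)=\int_{|z|>r}J(x,z)\,dz$. We fix $\lambda\ge1$ so large that $r\mapsto w_r(x)-j_r(x)$ is non-increasing, and hence non-negative, and that
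\begin{equation}\label{lam}
\int_{|z|\le r}\big(\cosh(\sqrt d\,z_i/r)-1\big)J(x,z)\,dz\le w_r(x),\qquad 1\le i\le d.
\end{equation}
Take a Poisson point process of unit intensity on $(0,\infty)^2$, independent of $X$. Call a time $t$ an \emph{$r$-event} if $|X_t-X_{t-}|>r$, or if there is a Poisson point $(t,u)$ with $u<(w_r-j_r)(X_{t-})$. Then $r$-events occur at rate $w_r(X_{t-})$. For $R\ge r$, every $R$-event is an $r$-event.

Let $0=S_0<S_1<S_2<\cdots$, where $S_1,S_2,\dots$ are the $r$-events, and write $\zeta_r=S_1$. For $R\ge r$ define
$$G_rf(x)=\Ee_x\int_0^{\zeta_r}f(X_t)\,dt,\qquad \Pi_{r,R}h(x)=\Ee_x\sum_{i\ge0}h(X_{S_i})\I_{\{S_i<\zeta_R\}} .$$
The compensation formula and the strong Markov property give, for $r\le\ell\le R$,
\begin{equation}\label{alg}
\begin{gathered}
G_rw_r=1,\qquad \lambda^{-1}r^a\le G_r1\le r^2,\qquad G_R=\Pi_{r,R}G_r,\\
\Pi_{r,R}=\Pi_{\ell,R}\Pi_{r,\ell},\qquad (R/r)^a\le\Pi_{r,R}1=G_Rw_r\le(R/r)^2 .
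\end{gathered}
\end{equation}
Put $k_0=\log(4d)$, $K_0=8(k_0+1)$ and $A(x,R)=\{y:R/8\le|y-x|\le3R/4\}$.

\begin{lemma}\label{events}
\begin{enumerate}
\item For $k>0$,
\begin{equation}\label{tail}
\Pp_x\Big(\sup_{t<\zeta_r}|X_t-x|\ge kr\Big)\le2de^{-k},\qquad \Pp_x\Big(\sup_{t\le\zeta_r}|X_t-x|\ge kr\Big)\le Ck^{-a}.
\end{equation}
If $h\ge0$ vanishes on $B(x,kR)$, then
\begin{equation}\label{Pitail}
\Pi_{r,R}h(x)\le2de^{-k}\|\Pi_{r,R}h\|_\infty .
\end{equation}
\item There is $c_1\in(0,1)$ such that, for $K\ge K_0$,
\begin{equation}\label{doeb}
\Pp_x(X_{\zeta_r}\in dy,\ \zeta_r<\zeta_{Kr})\ge c_1K^{-d-2}r^{-d}\,dy\quad\text{on }A(x,Kr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{lam} and the symmetry of $J(x,\cdot)$, the $2d$ processes $\exp(\pm\sqrt d\,(X^i_t-x_i)/r)\I_{\{t<\zeta_r\}}$ are supermartingales. This gives the first bound in \eqref{tail}. For $k\ge2$, the jump at $\zeta_r$ is longer than $kr/2$ with probability
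$$G_rj_{kr/2}(x)\le G_rw_{kr/2}(x)\le(k/2)^{-a},$$
which gives the second. For \eqref{Pitail}, apply the strong Markov property at the first $S_i$ with $|X_{S_i}-x|\ge kR$, and use the first bound at scale $R$.

(2) By \eqref{tail}, $G_r(w_r\I_{B(x,k_0r)})(x)=\Pp_x(|X_{\zeta_r-}-x|<k_0r)\ge1/2$. If $x'\in B(x,k_0r)$ and $y\in A(x,Kr)$, then $r<|y-x'|\le Kr$ and
$$J(x',y-x')\ge\kappa_1\lambda^{-1}K^{-d-2}r^{-d}w_r(x').$$
The L\'evy system formula now gives \eqref{doeb}.
\end{proof}

\subsection{H\"older regularity at large times}

\begin{proposition}\label{holder}
There is $\theta\in(0,1/2]$ such that $|P_tg(x)-P_tg(x')|\le Ct^{-\theta}\|g\|_\infty$ for all $t\ge1$, $|x-x'|\le1$ and bounded measurable $g$.
\end{proposition}

\begin{proof}
Assume $\|g\|_\infty\le1$ and $t\ge2$.

(i) We first show that
\begin{equation}\label{time}
\|P_{t+h}g-P_tg\|_\infty\le C(1+h)t^{-1/2},\qquad h\ge0 .
\end{equation}
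Let $n=\lfloor t/2\rfloor$. Let $U_n$ be the sum of $n$ independent variables, uniform on $[1,2]$ and independent of $X$. Then
$$P_{t+h}g(x)=\Ee_x\big[P_{t+h-U_n}g(X_{U_n})\big].$$
By Lemma \ref{unit}, the transition kernel $\I_{[1,2]}(s)\,ds\,P_s(y,dy')$ of the chain $(U_i,X_{U_i})$ dominates $c$ times the uniform law on $[1,2]\times B(y,1)$. We may therefore construct the chain so that, at a binomial$(n,c)$ number $N$ of steps, the time increment is uniform and independent of everything else. The sum of these $N$ increments has a unimodal density bounded by $CN^{-1/2}$. Shifting it by $h$ changes its law by at most $ChN^{-1/2}$ in total variation. Averaging over $N$ gives \eqref{time}.

(ii) Let $v=\int_0^\infty e^{-h}P_{t+h}g\,dh$. By \eqref{time}, $|v-P_tg|\le\e:=Ct^{-1/2}$. Dynkin's formula for resolvents gives
$$|\Ee_xv(X_{\zeta_r})-v(x)|=|G_r(v-P_tg)(x)|\le\e r^2 .$$
Given $x$ and $x'$, let $r=1\vee|x-x'|$. By \eqref{doeb} with $K=K_0$, we can couple the laws of $X_{\zeta_r}$ under $\Pp_x$ and $\Pp_{x'}$ by variables $Y,Y'$ that are equal with probability at least some constant $c_0>0$. By \eqref{tail}, $W=1\vee(|Y-Y'|/r)$ satisfies $\Pp(W>k)\le Ck^{-a}$. Hence $\Ee[W^{4\theta};Y\ne Y']\le1-c_0/2$ for a small constant $\theta>0$.

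Let $\Lambda=\sup_{x,x'}|v(x)-v(x')|/(1\vee|x-x'|)^{4\theta}$, which is at most $2$. We have shown that
$$r^{-4\theta}|v(x)-v(x')|\le\min\big\{2r^{-4\theta},\ 2\e r^{2-4\theta}+(1-c_0/2)\Lambda\big\}.$$
Use the first bound for $r\ge\e^{-1/2}$ and the second otherwise. This gives $\Lambda\le2\e^{2\theta}+(1-c_0/2)\Lambda$, so $\Lambda\le Ct^{-\theta}$.
\end{proof}

\section{Estimates for $G_rf$}\label{s3}
From now on the medium is random. A \emph{local field} is a field of the form $f(x)=F(\alpha(x),\kappa(x,z))$, where $z$ is fixed and $F$ is a bounded Borel function. We write $\|f\|_\infty$ for its supremum over $x$ and $\omega$. All constants and exponents below are independent of $f$.

\subsection{Rough estimates}

\begin{lemma}\label{rough}
Fix $\e>0$ and $K\ge1$. Then, w.o.p.\ in $R$,
$$G_R1\le R^{a+\e}\quad\text{and}\quad G_Rw_{R/K}\le(1+\e)K^a\quad\text{on }Q .$$
\end{lemma}

\begin{proof}
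By the definition of $a$ and \eqref{A}, there is $r_\e>0$ such that, with positive probability, $\alpha<a+\e$ on some ball of radius $r_\e$ centered in $Q$. Let $\ell=R^{\e/(d+2)}$. By (H1) and (H2), w.o.p.\ every point of $B(0,R^2)$ is within distance $\ell$ of such a ball. For $x\in B(0,R^2)$ we have
$$\Pp_x(\zeta_R\le2)=\Ee_x\int_0^{2\wedge\zeta_R}w_R(X_s)\,ds\ge\int_1^2P_sw_R(x)\,ds-\lambda\Pp_x(\zeta_R\le2).$$
So Lemma \ref{unit} gives $\Pp_x(\zeta_R\le2)\ge c\ell^{-d-2}R^{-a-\e}=cR^{-a-2\e}$.

If $\sigma$ is the exit time from $B(0,R^2)$, it follows that $\Ee_x[\zeta_R\wedge\sigma]\le CR^{a+2\e}$. By \eqref{alg} and \eqref{tail}, the time after $\sigma$ adds at most $CR^2e^{-R/2}$ to $G_R1$ on $Q$. Since $\e$ is arbitrary, the first bound follows.

For the second, split according to whether $\alpha\le a+2\e$. W.o.p.\ on $Q$,
$$G_Rw_{R/K}=G_R(K^\alpha w_R)\le K^{a+2\e}+K^2\lambda R^{-a-2\e}G_R1\le K^{a+2\e}+K^2\lambda R^{-\e}.$$
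Again $\e$ is arbitrary.
\end{proof}

\subsection{A contraction inequality}
Let $K\ge K_0$ be a large integer, and put
$$\gamma=c_1K^{-d-4},\qquad M=\lfloor\sqrt K/100\rfloor,\qquad \nu=\frac M{4\gamma}.$$
For a stationary field $\xi$ and an integer $r\ge1$, define
$$\|\xi\|_r=\Big(\bE\sup_{[0,r)^d}|\xi|^\nu\Big)^{1/\nu}.$$
Let $\pi_r(x,\cdot)=\Pi_{r,Kr}(x,\cdot)/\Pi_{r,Kr}1(x)$, which is a probability kernel. By \eqref{alg}, \eqref{Pitail} and \eqref{doeb},
\begin{equation}\label{pi}
\pi_r(x,B(x,kKr)^c)\le2dK^2e^{-k},\qquad \pi_r(x,dy)\ge\gamma r^{-d}dy\ \text{ on }A(x,Kr).
\end{equation}
These are the only properties of $\pi_r$ used in the next proof.

\begin{lemma}\label{contr}
If $K$ is large enough, the following holds. Let $r\ge1$ be an integer, $f$ a local field, and $\xi=G_rf$. Then there is a non-random $b$ with $|b|\le\|\xi\|_r$ such that
$$\|\pi_r\xi-b\|_{Kr}\le(1-\gamma/4)\|\xi\|_r .$$
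\end{lemma}

\begin{proof}
Assume $\|\xi\|_r=1$ and put $R=Kr$. By a cube we mean a set $rk+[0,r)^d$ with $k\in\Z^d$.

(i) {\bf Localization.} Let $\xi^\circ(x)=\Ee_x\int_0^{\zeta_r\wedge\sigma}f(X_t)\,dt$, where $\sigma$ is the exit time from $B(x,\sqrt Kr)$. By (H2), the restrictions of $\xi^\circ$ to sets at distance at least $3\sqrt Kr$ are independent. Moreover
$$\xi(x)-\xi^\circ(x)=\Ee_x[\xi(X_\sigma);\sigma<\zeta_r],$$
and $|X_\sigma-x|\le(\sqrt K+1)r$ on this event. So \eqref{tail} gives $\|\xi-\xi^\circ\|_r\le CK^{d/2}e^{-\sqrt K}$. Since $\nu$ is polynomial in $K$, we have $\|\xi^\circ\|_r^\nu\le2$ for large $K$.

Let $V$ be the union of the $N\le CK^{2d}$ cubes that meet $B(0,K^2r)$, and let $\xi^*=\xi^\circ\I_V$. By \eqref{pi} and Minkowski's inequality, the $L^\nu(\bP)$ norm of $\sup_{[0,R)^d}|\pi_r(\xi-\xi^*)|$ is at most
\begin{equation}\label{locerr}
CNK^{d/2}e^{-\sqrt K}+C\sum_{k\ge K/3}K^2e^{-k}(kK)^d\le e^{-\sqrt K/2}.
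\end{equation}
Let $Z_1,\dots,Z_N$ be the suprema of $|\xi^\circ|$ over the cubes of $V$, and let $Z=\max_iZ_i$. Then $\bE Z_i^\nu\le2$. Let $\mu$ be a median of the average of $\xi^\circ$ over a cube. Then $|\mu|^\nu/2\le2$, so $|\mu|\le2$. We take $b=\gamma\mu$.

(ii) {\bf Test cubes.} Cover $[0,R)^d$ by $C_d$ balls of radius $R/20$ centered in it, and let $U=B(x_0,R/20)$ be one of them. Inside $B(x_0+Re_1/2,R/10)$ choose $M+1$ cubes at mutual distances at least $8\sqrt Kr$. They lie in $V$, and in $A(x,R)$ for every $x\in U$. The averages $\eta_0,\dots,\eta_M$ of $\xi^\circ$ over these cubes are independent and have median $\mu$.

By \eqref{pi}, $\pi_r(x,\cdot)$ dominates $\gamma$ times the uniform law on each test cube. Therefore
$$|\pi_r\xi^*(x)-\gamma\eta_j|\le(1-\gamma)Z\qquad\text{for all }x\in U\text{ and all }j .$$
Let $E$ be the event that all $\eta_j>\mu$ or all $\eta_j<\mu$. Outside $E$, $\mu$ lies between two of the $\eta_j$, and so $\sup_U|\pi_r\xi^*-b|\le(1-\gamma)Z$. On $E$ we use $\sup_U|\pi_r\xi^*-b|\le Z+2\gamma$.

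(iii) {\bf Moments.} Any cube is within distance $3\sqrt Kr$ of at most one test cube. So each $Z_i$ is independent of a family of $M$ of the $\eta_j$, and
$$\bE[(Z_i+2\gamma)^\nu;E]\le2(1+2\gamma)^\nu\cdot2\cdot2^{-M}.$$
Since $\gamma\nu=M/4$ and $\log2-1/2>1/6$, we obtain
$$\bE\sup_U|\pi_r\xi^*-b|^\nu\le2Ne^{-M/4}+4N2^{-M}e^{M/2}\le6Ne^{-M/6}.$$
For large $K$, the sum of these bounds over the $C_d$ balls is at most $e^{-M/8}=(e^{-\gamma/2})^\nu$. Together with \eqref{locerr}, this gives
$$\|\pi_r\xi-b\|_R\le e^{-\gamma/2}+e^{-\sqrt K/2}\le1-\gamma/4 .\qedhere$$
\end{proof}

We now fix $K$ and write $K^\N=\{1,K,K^2,\dots\}$.

\subsection{Existence of averages}

\begin{proposition}\label{mean}
There is $\delta_0\in(0,1]$ with the following property. For every local field $f$ the limit
$$\bar f=\lim_{n\to\infty}\bar f_n,\qquad \bar f_n=\frac{\bE\int_QG_{K^n}f\,dx}{\bE\int_QG_{K^n}1\,dx},$$
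exists, and $\|G_r(f-\bar f)\|_r\le Cr^{a-\delta_0}\|f\|_\infty$ for all $r\in K^\N$.
\end{proposition}

\begin{proof}
For a local field $g$ put
$$\xi_n=K^{-an}G_{K^n}g,\qquad e_n=\bE\int_Q\xi_n\,dx,\qquad D_n=\inf_{b\in\R}\|\xi_n-b\|_{K^n}+2^{-n}\|g\|_\infty .$$
Then $\|\xi_n-e_n\|_{K^n}\le2D_n$. Write $r=K^n$. Since $G_rw_r=1$, Lemma \ref{contr} applies to $\xi_n-b$ for every constant $b$. In particular $\|\pi_r(\xi_n-b)\|_{Kr}\le2\|\xi_n-b\|_r$.

By \eqref{alg},
$$\xi_{n+1}=(K^{-a}G_{Kr}w_r)\,\pi_r\xi_n .$$
By Lemma \ref{rough}, the factor in parentheses is w.o.p.\ as close to $1$ as we wish on $[0,Kr)^d$. On the exceptional event we use $|\xi_n|\le K^{2n}\|g\|_\infty$. Hence for every $\e>0$ there is $n_0$, independent of $g$, such that
$$\|\xi_{n+1}-\pi_r\xi_n\|_{Kr}\le\e(|e_n|+D_n),\qquad n\ge n_0 .$$
Lemma \ref{contr} then gives, for $n\ge n_0$,
$$D_{n+1}\le(1-\gamma/4)D_n+\e(|e_n|+D_n),\qquad |e_{n+1}-e_n|\le4D_n+\e(|e_n|+D_n).$$

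Choose $\Lambda=64/\gamma$ and $\e=\gamma/(16(1+\Lambda))$. There are two cases.
\begin{itemize}
\item[(a)] If $|e_n|\le\Lambda D_n$, then $D_{n+1}\le(1-\gamma/8)D_n$.
\item[(b)] If $|e_n|>\Lambda D_n$, then $\Lambda D_{n+1}\le(1-3\gamma/16)|e_n|<(1-\gamma/8)|e_n|\le|e_{n+1}|$. So case (b) holds at $n+1$ as well.
\end{itemize}

Now take $g=f-\bar f_N$, so that $\|g\|_\infty\le2\|f\|_\infty$ and $e_N=0$. Case (b) fails at $N$, and therefore case (a) holds for all $n_0\le n\le N$. Thus $\|\xi_n\|_{K^n}\le C(1-\gamma/8)^n\|f\|_\infty$ for all $n\le N$. In other words, for some $\delta_0\in(0,1]$,
$$\|G_r(f-\bar f_N)\|_r\le Cr^{a-\delta_0}\|f\|_\infty,\qquad r=K^n\le K^N .$$
Integrate over $Q$, take expectations, and use $G_r1\ge r^a/\lambda$. This gives $|\bar f_n-\bar f_N|\le CK^{-\delta_0n}\|f\|_\infty$. Finally let $N\to\infty$.
\end{proof}

The map $f\mapsto\bar f$ is linear and positive, and $\bar1=1$.

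\subsection{A quantitative ergodic theorem}
To improve the probability bound in Proposition \ref{mean}, we show that a small ball receives a small share of the mass of $\Pi_{r,R}$.

\begin{lemma}\label{spread}
There is $\theta_1>0$ with the following property. Let $\e>0$, and let $r\le\ell\le R\le r^2$ with $r,\ell,R\in K^\N$. Then, w.o.p.\ in $R$,
$$\|\Pi_{r,R}\I_{B(y,\ell)}\|_\infty\le CR^\e(R/r)^a(\ell/R)^{\theta_1}\qquad\text{for all }|y|\le R^2 .$$
\end{lemma}

\begin{proof}
For $L\in K^\N\cap[\ell,R]$ put $h_L=\Pi_{r,L}\I_{B(y,\ell)}$. By \eqref{Pitail}, $h_L\le\frac12\|h_L\|_\infty$ outside $B(y,(k_0+1)L)$. So $\|h_L\|_\infty$ is the supremum of $h_L$ over this ball, where we may apply Lemma \ref{rough}. In particular $\|h_\ell\|_\infty\le\lambda r^{-a}\ell^{a+\e}$ w.o.p.

Every annulus $A(x,KL)$ contains a cube of side $L$ disjoint from $B(y,(k_0+1)L)$. So $\pi_Lh_L\le(1-\gamma/2)\|h_L\|_\infty$ by \eqref{pi}. Since $h_{KL}=(G_{KL}w_L)\,\pi_Lh_L$, we get w.o.p.
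$$\|h_{KL}\|_\infty\le(1+\gamma/4)K^a(1-\gamma/2)\|h_L\|_\infty\le(1-\gamma/4)K^a\|h_L\|_\infty .$$
Iterate, and define $\theta_1$ by $K^{-\theta_1}=1-\gamma/4$.
\end{proof}

\begin{proposition}\label{erg}
There is $\delta_1\in(0,1/2)$ such that, for every local field $f$ and $s\ge1$,
$$\bP\Big(\sup_Q\Big|\frac1s\int_0^sP_uf\,du-\bar f\Big|>s^{-\delta_1}\|f\|_\infty\Big)\le Ce^{-s^{\delta_1}} .$$
\end{proposition}

\begin{proof}
Assume $\|f\|_\infty=1$ and put $g=f-\bar f$.

(i) We claim that for some $\delta'\in(0,a)$, w.o.p.\ in $R\in K^\N$,
\begin{equation}\label{GR}
|G_Rg|\le R^{a-\delta'}\quad\text{on }Q .
\end{equation}
Choose $\Theta\in K^\N$ with $\Theta\asymp R^{\delta_0/(20d)}$. Put $\ell=R/\Theta$ and $r=R/\Theta^2$, so that $r\ge cR^{9/10}$. Let $\xi=G_rg$. Define $\xi^\circ$ as in the proof of Lemma \ref{contr}, now stopping at the exit from $B(x,\ell)$. Then $|\xi-\xi^\circ|\le4dr^2e^{-\Theta}$.

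Consider the at most $C\Theta^{2d}$ cubes $\ell k+[0,\ell)^d$ that meet $B(0,\Theta R)$. Call such a cube bad if $|\xi^\circ|>2r^{a-\delta_0/2}$ somewhere in it. By Proposition \ref{mean} and Markov's inequality, the expected number of bad cubes is at most $C\Theta^{3d}r^{-\delta_0/2}$. This is at most $1$ for large $R$. The cubes split into $5^d$ families, in each of which the cubes are bad independently. A given family contains $n$ or more bad cubes with probability at most $1/n!$. So for any $\e>0$, w.o.p.\ there are at most $R^\e$ bad cubes.

Now use $G_Rg=\Pi_{r,R}\xi$. On the good cubes, $|\xi|\le3r^{a-\delta_0/2}$, and the total mass on $Q$ is $G_Rw_r\le\lambda r^{-a}R^{a+\e}$ by Lemma \ref{rough}. On the bad cubes, $|\xi|\le2r^{a+\e}$ by Lemma \ref{rough}, and the mass is bounded by Lemma \ref{spread}. Outside $B(0,\Theta R)$ we use \eqref{Pitail}. Altogether, w.o.p.\ on $Q$,
$$|G_Rg|\le CR^{a+3\e}\big(r^{-\delta_0/2}+\Theta^{-\theta_1}\big)+CR^2e^{-\Theta/2}.$$
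Taking $\e$ small proves \eqref{GR}.

(ii) Choose $R\in K^\N$ with $R^a\asymp s$. Let $S_0=0$, and let $S_1<S_2<\cdots$ be the $R$-events. By the strong Markov property,
$$\int_0^sP_ug(x)\,du=\Ee_x\Big[\sum_{i:\,S_i\le s}G_Rg(X_{S_i})-G_Rg(X_s)\Big].$$
The number of $R$-events in $[0,s]$ is dominated by a Poisson variable with bounded mean. Fix a large $N$. W.o.p., \eqref{GR} holds on $B(0,s^N)$. For $x\in Q$, the paths that leave this ball by time $s$ contribute at most $CR^2(s^{1-aN})^{1/2}\le C$, by \eqref{exit} and the Cauchy--Schwarz inequality. So the left side is w.o.p.\ at most $Cs^{1-\delta'/a}$ in absolute value on $Q$.
\end{proof}

\section{Estimates for $P_t-\bar P_t$}\label{s4}

\subsection{The effective semigroup}
Define $\bar J(z)=\overline{J(\cdot,z)}$ and $1/\phi(r)=\overline{r^{-\alpha}}$ by means of Proposition \ref{mean}. We shall see in Section \ref{s5} that this agrees with \eqref{eff}. The function $\bar J$ is even and measurable. Positivity of $f\mapsto\bar f$ gives $\bar J\le\kappa_2J_*$, $\phi(1)=1$, and
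\begin{equation}\label{scal}
\kappa_1\le|z|^d\phi(|z|)\bar J(z)\le\kappa_2,\qquad L^a\le\frac{\phi(Lr)}{\phi(r)}\le L^{\alpha_2}\quad(L\ge1,\ r>0).
\end{equation}

Proposition \ref{mean} with $f=r^{-\alpha}$ gives $\|\lambda^{-1}-G_r1/\phi(r)\|_r\le Cr^{-\delta_0}$ for $r\in K^\N$. So $\phi(r)\le2\lambda G_r1(0)$ with probability tending to one. By Lemma \ref{rough} and \eqref{scal},
\begin{equation}\label{phi}
r^a\le\phi(r)\le C_\e r^{a+\e}\qquad(r\ge1,\ \e>0).
\end{equation}
Let $\bar P_t$ and $\bar p(t,\cdot)$ be the semigroup and the density of the L\'evy process with L\'evy density $\bar J$.

\begin{lemma}\label{levy}
Let $\e>0$.
\begin{enumerate}
\item If $1\le t\le4T$ and $|v|\le\rho_T$, then $|\nabla^k\bar P_tv|\le C\phi^{-1}(t)^{-k}\rho_T$ for $k\le3$.
\item For $t\ge1$, $\bar p(t,\cdot)+t^{1/a}|\nabla\bar p(t,\cdot)|\le C_\e t^\e\rho_t$.
\item If $1\le s\le t$ and $|g|\le\rho_s$, then $|\bar P_{t-s}g|\le C_\e t^\e\rho_t$. If also $\int g=0$, then $|\bar P_{t-s}g|\le C_\e t^\e(s/t)^{1/2}\rho_t$.
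\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\phi^{-1}(t)$. Split the L\'evy process at time $t$ into the independent parts made of the jumps of size at most $L$ and greater than $L$. By \eqref{scal}, the first part divided by $L$ has a L\'evy density between $\kappa_1|z|^{-d-a}$ and $\kappa_2|z|^{-d-\alpha_2}$ on the unit ball, and zero outside. Its characteristic function therefore stays in a bounded subset of the Schwartz space. So the density $h$ of the first part satisfies
$$|\nabla^kh(x)|\le C_{k,N}L^{-d-k}\langle x/L\rangle^{-N}\qquad\text{for all }k,N .$$
By Lemma \ref{weight}, convolution with the law of the second part maps $\rho_T$ to at most $C\rho_T$ when $t\le4T$. Since $L\le t^{1/a}$, this gives (1). Together with \eqref{phi} it gives (2).

For (3), Lemma \ref{weight} suffices if $t\le2s$. Otherwise write
$$\Big|\bar P_{t-s}g(x)-\bar p(t-s,x)\int g\Big|\le\int|\bar p(t-s,x-y)-\bar p(t-s,x)|\,\rho_s(y)\,dy .$$
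By (2), the region $|y|\le t^{1/a}$ contributes at most
$$C_\e t^\e\rho_t(x)\int(|y|t^{-1/a})^{a/2}\rho_s(y)\,dy\le C_\e t^\e(s/t)^{1/2}\rho_t(x).$$
On $|y|>t^{1/a}$ we have $\rho_s(y)\le C(s/t)^{1/2}\rho_t(y)$. The same bound then follows from $\rho_t*\rho_t\le C\rho_t$.
\end{proof}

\subsection{Comparison of the semigroups}
We say that a random variable $Y$ has a \emph{stretched exponential tail} if $\bP(Y>t)\le Ce^{-t^c}$ for some $c,C>0$.

\begin{proposition}\label{comp}
There are $\delta_2\in(0,1/2)$, $\sigma>0$ and a random variable $\TT_0\ge1$ with a stretched exponential tail, all independent of $q$, such that the following hold on $\R^d$ for every $T\ge\TT_0$.
\begin{enumerate}
\item If $|\nabla^kv|\le T^{-k\theta/4}\rho_T$ for $0\le k\le3$, and $t\le4T$, then
$$|P_tv-\bar P_tv|\le CT^{-\delta_2}\rho_T+Ce^{-T^\sigma}.$$
\item If $g$ is measurable, $|g|\le\rho_T$, and $0\le t\le2T$, then
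$$|P_{T+t}g-\bar P_tP_Tg|\le CT^{-\delta_2}\rho_T+Ce^{-T^\sigma}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) {\bf The good event.} For an integer $s\ge1$ put $\e_s=\exp(-s^{\delta_1/2})$ and $U_s=B(0,1/\e_s)$. Define
$$\Delta_s(x,z)=\frac1s\int_0^sP_u[J(\cdot,z)](x)\,du-\bar J(z),\qquad Z_s=\Big\{z:\sup_{x\in U_s}|\Delta_s(x,z)|>\kappa_2s^{-\delta_1}J_*(z)\Big\}.$$
By Proposition \ref{erg}, $\bP(z\in Z_s)\le C\e_s^{-d}e^{-s^{\delta_1}}$ for each $z$. By Fubini's theorem and Markov's inequality, w.o.p.
\begin{equation}\label{good}
\int_{Z_s}(1\wedge|z|^2)J_*(z)\,dz\le\e_s .
\end{equation}
Given $T$, put $R=T^{1/a}$, $\ell_*=T^{\theta/4}$ and $s=\lceil\ell_*^{a/2}\rceil$. There is $\TT_0$ with a stretched exponential tail such that \eqref{good} holds for this $s$ whenever $T\ge\TT_0$.

(ii) {\bf One time step.} Say that $v$ is $\ell$-smooth if $|\nabla^kv|\le C\ell^{-k}\rho_T$ for $0\le k\le3$. We claim that if $\ell_*\le\ell\le R$ and $v$ is $\ell$-smooth, then
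\begin{equation}\label{step}
|P_sv-\bar P_sv|\le Cs^{1-\delta_1}\ell^{-a}\rho_T+Cs\e_s\quad\text{on }\R^d .
\end{equation}
For $x\notin U_s$ the left side is at most $C\rho_T(x)\le C|x|^{-d}\le C\e_s$. So let $x\in U_s$, and put
$$\Phi(x',y)=\frac12\int\delta_v(y;z)J(x',z)\,dz,$$
so that $\LL v(y)=\Phi(y,y)$. Lemma \ref{weight}(1), applied to $v$ and to $\ell\nabla v$, gives
$$|\Phi(x',y)-\Phi(x',x)|\le C\ell^{-a}\Big(1\wedge\frac{|y-x|}\ell\Big)\big(\rho_T(x)+\rho_T(y)\big).$$
We have $s\ell^{-a}\le C/s$. By Dynkin's formula and \eqref{move},
$$P_sv(x)-v(x)=\int_0^s\Ee_x\Phi(X_u,x)\,du+O\big(s^{1/2}\ell^{-a}\rho_T(x)\big).$$
The same expansion holds for $\bar P_s$, with $\bar J$ in place of $J$. The two main terms differ by $\frac s2\int\delta_v(x;z)\Delta_s(x,z)\,dz$. Outside $Z_s$ we bound this integral by Lemma \ref{weight}(1). On $Z_s$ we use \eqref{good}, together with $|\Delta_s|\le\kappa_2J_*$ and $|\delta_v|\le C(1\wedge|z|^2)$. This proves \eqref{step}.

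(iii) {\bf Proof of (1).} Write $t=ns+t_0$ with $0\le t_0<s$. Then
$$P_tv-\bar P_tv=\sum_{j=0}^{n-1}P_{t-(j+1)s}(P_s-\bar P_s)\bar P_{js}v+(P_{t_0}-\bar P_{t_0})\bar P_{ns}v .$$
Since $\bar P_t$ commutes with derivatives, each $\bar P_{js}v$ is $\ell_*$-smooth. The last term is therefore at most $Cs\ell_*^{-a}\rho_T\le Cs^{-1}\rho_T$. By Lemma \ref{levy}(1), $\bar P_{js}v$ is in fact $\ell_j$-smooth, where $\ell_0'=\ell_*$ is used for $j=0$ and
$$\ell_j=(\ell_*\vee\phi^{-1}(js))\wedge R\qquad(j\ge1).$$
By \eqref{phi}, $s\ell_j^{-a}\le C_\e T^\e/j$ for $1\le j\le n$. So \eqref{step} and Lemma \ref{weight}(2) bound the sum by $C_\e s^{-\delta_1}T^{2\e}\rho_T+CT\e_s$. This gives (1) with $\delta_2=a\theta\delta_1/16$ and $\sigma=\delta_2/2$.

(iv) {\bf Proof of (2).} Let $g_1=P_{\sqrt T}g$ and $|x-x'|\le1$. Apply Proposition \ref{holder} to $g\I_{B(x,2R)}$, and \eqref{move} with $\ell=R$ to $g\I_{B(x,2R)^c}$. This gives
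$$|g_1(x)-g_1(x')|\le C(T^{-\theta/2}+T^{-1/4})\rho_T(x)\le CT^{-\theta/2}\rho_T(x).$$
Let $v$ be a mollification of $g_1$ at scale $\ell_*$. Then $v$ is $\ell_*$-smooth and $|v-g_1|\le CT^{-\theta/4}\rho_T$. By (1), for $0\le t\le2T$,
$$|P_{T+t}g-\bar P_{T+t-\sqrt T}\,v|\le CT^{-\delta_2}\rho_T+Ce^{-T^\sigma}.$$
Apply $\bar P_t$ to the case $t=0$ of this bound, and subtract.
\end{proof}

\section{Proofs of the Main Results}\label{s5}

\subsection{The local limit theorem}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $q$ with $q\sigma/2\ge d/a+1$, and write $[g]_T=\sup|g|/\rho_T$. For $y\in Q$ put
$$u_t=p(t,\cdot,y),\qquad m_t(y)=\int u_t\,dx,\qquad A=\TT_0^{d/a}.$$
Lemmas \ref{unit} and \ref{weight} give the rough bound
\begin{equation}\label{crude}
u_t\le CT^{d/a}\rho_T^0,\qquad 1\le t\le4T .
\end{equation}

(i) {\bf A recursive estimate.} We claim that for $T\ge\TT_0$ and $0\le t\le2T$,
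\begin{equation}\label{rec}
[u_{2T+t}-\bar P_tu_{2T}]_T\le CT^{-\delta_2}([u_T]_T+1).
\end{equation}
On $|x|\le\exp(T^{\sigma/2})$ this follows from Proposition \ref{comp}(2) with $g=u_T$, because $e^{-T^\sigma}\le CT^{-1}\rho_T(x)$ there. Outside that ball, \eqref{crude} bounds both functions by
$$CT^{d/a}\rho_T^0\le CT^{d/a-q\sigma/2}\rho_T\le CT^{-1}\rho_T .$$
This is the reason for the logarithmic factor in $\rho_T$.

(ii) {\bf Iteration.} Let $T_0\in[\TT_0,2\TT_0)$ and $T_k=2^kT_0$. For $k\ge2$ let $g_k=u_{T_k}-\bar P_{T_{k-1}}u_{T_{k-1}}$. For $1\le j\le n$,
\begin{equation}\label{duh}
u_{T_n}=\bar P_{T_n-T_j}u_{T_j}+\sum_{k=j+1}^n\bar P_{T_n-T_k}g_k .
\end{equation}
Put $b_n=T_n^{-\delta_2/2}([u_{T_n}]_{T_n}+1)$. Take $j=1$ in \eqref{duh}, and use \eqref{crude}, \eqref{rec} and Lemma \ref{levy}(3) with $\e=\delta_2/2$. We get
$$b_n\le CA+C\sum_{k=0}^{n-2}T_k^{-\delta_2/2}b_k .$$
By the discrete Gronwall inequality, $b_n\le CA$. Hence, for all $T\ge\TT_0$,
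\begin{equation}\label{apriori}
[u_T]_T\le CAT^{\delta_2/2},\qquad [u_{2T+t}-\bar P_tu_{2T}]_T\le CAT^{-\delta_2/2}\quad(0\le t\le2T).
\end{equation}
The operator $\bar P_t$ preserves integrals, so $|m_{2T+t}(y)-m_{2T}(y)|\le CAT^{-\delta_2/2}$. Thus $m(y)=\lim_{t\to\infty}m_t(y)$ exists, and
\begin{equation}\label{mass}
|m_t(y)-m(y)|\le CAt^{-\delta_2/2}\quad(t\ge2\TT_0),\qquad \sup_{t\ge1}m_t(y)\le CA .
\end{equation}
By (H1), the same limit defines a stationary field $m$ on all of $\R^d$.

(iii) {\bf Asymptotics.} Let $t\ge16\TT_0^2$. Choose $T_0$ and $n$ with $t=T_n$, and choose $j$ with $s:=T_j\in[\sqrt t,2\sqrt t)$. By \eqref{duh},
\begin{align*}
u_t-m(y)\bar p(t,y-\cdot)={}&\bar P_{t-s}\big(u_s-m_s(y)\bar p(s,y-\cdot)\big)\\
&+(m_s(y)-m(y))\,\bar p(t,y-\cdot)+\sum_{k=j+1}^n\bar P_{t-T_k}g_k .
\end{align*}
In the first term, $\bar P_{t-s}$ acts on a function with integral zero. By Lemma \ref{levy}, \eqref{apriori} and \eqref{mass}, the $[\cdot]_t$ norm of the right side is at most
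$$C_\e At^\e\big(s^{\delta_2/2}t^{-1/4}+s^{-\delta_2/2}\big)\le C_\e At^{\e-\delta_2/4}.$$
Put $\delta_3=\delta_2/6$. We conclude that there is $\TT_1$ with a stretched exponential tail such that
\begin{equation}\label{pre}
|p(t,x,y)-m(y)\bar p(t,y-x)|\le t^{-\delta_3}\rho_t(x-y)
\end{equation}
for all $t\ge\TT_1$, $x\in\R^d$ and $y\in Q$.

We shall use the following consequence of the union bound twice. If $Y$ has a stretched exponential tail and $\delta>0$ is small, then so does
$$Y^{(\delta)}=\sup\Big(\{1\}\cup\big\{t\ge1:\ Y\circ\tau_k>t\text{ for some }|k|\le e^{t^\delta}+\sqrt d\big\}\Big).$$
In particular, \eqref{pre} holds for all $|y|\le e^{t^\delta}$ once $t>\TT_1^{(\delta)}$.

(iv) {\bf Properties of $m$.} We have $m_{t+s}(y)=\int m_t(x)p(s,x,y)\,dx$ for $t,s\ge1$. By \eqref{mass} and \eqref{crude} we may let $t\to\infty$, which gives
$$m(y)=\int m(x)p(s,x,y)\,dx,\qquad s\ge1 .$$
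Invariance for all $s>0$ follows from the semigroup property.

Next let $t=\TT_1^{(\delta)}+C$ with $C$ large, and let $B=B(0,t^{2/a})$. By \eqref{exit} and \eqref{pre},
$$\frac12\le\int_Bp(t,0,y)\,dy\le C\int_Bm\,dy+\frac14 .$$
Invariance with $s=1$ and Lemma \ref{unit} then give $\inf_Qm\ge ct^{-2(d+2)/a}$. So both $\sup_Qm$ and $1/\inf_Qm$ have stretched exponential tails.

For a local field $f$, stationarity gives
$$\bE\int_QP_tf\,dx=\bE\int_Qm_tf\,dy\longrightarrow\bE\int_Qmf\,dy .$$
Comparing with Proposition \ref{erg}, we find $\bar f=\bE\int_Qmf\,dy$. This proves \eqref{eff} and $\bE\int_Qm\,dy=1$.

By \eqref{phi}, for every $\e>0$,
$$\phi(r)\,\bE\int_Qm\,r^{-\alpha}\I_{\{\alpha>a+\e\}}\,dx\le\phi(r)r^{-a-\e}\longrightarrow0 .$$
Hence $\phi(r)/\phi(Lr)\to L^{-a}$ for every $L>0$. With \eqref{scal}, this proves part (ii) of the theorem.

(v) {\bf Conclusion.} Let $Y=\TT_1+\sup_Qm+(\inf_Qm)^{-2/\delta_3}$. Take $\delta$ small, with $(q+2)\delta\le\delta_3/2$, and put $\TT=Y^{(\delta)}+C$ with $C$ large. Part (i) of the theorem follows, and the tail bound on $\TT$ holds if $\delta$ is small enough.

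For $t\ge\TT$ and $|x|,|y|\le e^{t^\delta}$, the bound \eqref{pre} holds, $m(y)\ge t^{-\delta_3/2}$, and
$$\rho_t(x-y)\le Ct^{q\delta}\,\frac{t}{(t^{1/a}+|x-y|)^{d+a}} .$$
This gives \eqref{llt}.

Finally, by \cite[Theorem 1.2]{CK}, the conditions \eqref{scal} imply
$$\bar p(t,x)\asymp\frac1{\phi^{-1}(t)^d}\wedge\frac t{|x|^d\phi(|x|)}\qquad\text{for all }t>0,\ x\in\R^d .$$
By \eqref{phi}, for $t\ge1$ and $|x|\le2t^N$ the right side is at least $c_Nt^{-\delta/4}\,t\,(t^{1/a}+|x|)^{-d-a}$. Dividing \eqref{llt} by $\bar p$ proves part (iv).
\end{proof}

\subsection{The invariance principle}

\begin{proof}[Proof of Theorem \ref{t2}]
Here $\bar J(z)=|z|^{-d}/\psi(|z|)$ and $\psi\asymp\phi$. The argument given above for $\phi$ shows that $\psi$ is regularly varying with index $a$. The rescaled L\'evy densities
$$\psi(r)r^d\bar J(rz)=|z|^{-d}\,\frac{\psi(r)}{\psi(r|z|)}$$
are at most $J_*(z)$ and converge to $|z|^{-d-a}$. So the rescaled effective semigroups converge to the stable semigroup, uniformly on each $\varphi\in C_c^\infty(\R^d)$.

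Fix such a $\varphi$ and $t>0$. Let $T=r^2$ and $v=\varphi(\cdot/r)$. For large $r$ we have $\psi(r)t\le T$, and a constant multiple of $T^{-d/a}v$ satisfies the hypothesis of Proposition \ref{comp}(1) with $q=0$. Therefore, almost surely,
$$\|P_{\psi(r)t}v-\bar P_{\psi(r)t}v\|_\infty\le CT^{-\delta_2}+CT^{d/a}e^{-T^\sigma}\longrightarrow0 .$$
So the semigroups of the rescaled processes converge uniformly, on all continuous functions vanishing at infinity, to a Feller semigroup. This implies weak convergence in the Skorokhod topology \cite[Chapter 4, Theorem 2.11]{EK}.
\end{proof}

\subsection{Trapping in a mixing medium}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $(x_i,\varrho_i)$ be a Poisson process on $\R^d\times[2,\infty)$ with intensity $c_2\,dx\,\varrho^{-d-1}(\log\varrho)^{-2}d\varrho$. Put
$$O=\bigcup_iB(x_i,\varrho_i),\qquad \alpha(x)=b-(b-a)\big(1\wedge{\rm dist}(x,O)\big).$$
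This field is Lipschitz and stationary. It is mixing because it is a factor of a Poisson process. Since $\int_2^\infty\varrho^{-1}(\log\varrho)^{-2}d\varrho<\infty$, we have $\bP(\alpha(0)=a)\ge1-\e_0$ when $c_2$ is small. The results of Section \ref{s2} apply to each realization.

It suffices to consider integer $t$. Fix a small $\eta>0$, and put $r=t^{1/b+\eta}$ and $L=r^{1+\eta}$. The expected number of points with $\varrho_i\ge2r$ in a ball of radius $L/2$ is at least $cr^{\eta d}(\log r)^{-2}$. By the Borel--Cantelli lemma, almost surely for large $t$, every ball of radius $L$ centered in $B(0,r^3)$ contains such a point.

Call the intervals between successive $L$-events cycles. Suppose a cycle starts in $B(0,r^2)$. By \eqref{doeb} with $K=K_0$, it ends with probability at least $c(r/L)^d=cr^{-\eta d}$ at a point $x$ with $B(x,r)\subset O$. On this ball $\alpha=b$. The proof of \eqref{exit} then gives
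$$\Pp_x(\zeta_L\le t)\le Ctr^{-b}+\lambda tL^{-b}\le1/2 ,$$
so the next cycle lasts longer than $t$ with probability at least $1/2$.

Let $n=\lceil r^{2\eta d}\rceil$. By \eqref{tail}, except with probability $C/n$, the process moves at most $n^{2/a}L$ during each of the first $2n$ cycles. On this event it stays in the closed ball of radius $2n^{1+2/a}L$ about the origin during these cycles. For small $\eta$ and large $t$, that radius is less than $r^2\wedge t^{1/b+\e}$. The probability that this event occurs and none of the $2n$ cycles lasts longer than $t$ is at most $(1-cr^{-\eta d})^n$, which tends to zero.
\end{proof}

\end{document}
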